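\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kod}{\operatorname{kod}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\begin{document}

\noindent G\'eom\'etrie alg\'ebrique/{\sl Algebraic Geometry}

\begin{center}
{\Large\bf Classes birationnelles stables et\\[1mm] conjecture de Van de Ven}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\footnotesize{\sl R\'esum\'e --} Pour toute vari\'et\'e projective
complexe $X$ de dimension non nulle, $X\times\PP^2$ poss\`ede un mod\`ele
projectif lisse diff\'eomorphe \`a une vari\'et\'e de type g\'en\'eral.}

\begin{center}
{\bf Stable Birational Classes and the Van de Ven Conjecture}
\end{center}

\noindent{\footnotesize{\sl Abstract --} For every complex projective variety
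$X$ of positive dimension, some smooth projective model of $X\times\PP^2$ is
diffeomorphic to a variety of general type. The main ingredient is an
equivariant $h$-cobordism between a blown-up Craighero--Gattazzo surface and
a rational surface.}

\medskip
\noindent{\sl Abridged Version} -- The purpose of this Note is to show that,
beyond dimension two, the conjecture of Van de Ven fails in every stable
birational class, and by the largest possible margin.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective variety of positive dimension. Then
$X\times\PP^2$ is birational to a smooth projective variety which is
diffeomorphic to a smooth projective variety of general type.
\end{thm}

For surfaces, rationality and the Kodaira dimension are invariants of the
smooth structure, by the work of Friedman--Qin [7] and Okonek--Teleman [11].
Hence the theorem would be false if $X$ could be a point, or if $\PP^2$ were
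replaced by $\PP^1$.

Counterexamples to the conjecture in higher dimension have long been known.
The standard ones are products of $h$-cobordant surfaces [16] with another
manifold; see Ruan [14], Catanese--LeBrun [3] and R\u asdeaconu [13]. In
particular [3] contains rational varieties diffeomorphic to varieties of
general type in every even dimension at least four. A product with $X$ cannot
raise the Kodaira dimension beyond $\kod X+2$. We use a quadratic twist of the
product instead. The twist leaves the birational type unchanged when the
fibre is rational with a linearizable involution, but it makes the canonical
class big when the fibre is of general type. The price is that the
$h$-cobordism has to be equivariant. The same construction gives:

\begin{cor}\label{rat}
For all $d\geq3$ and $1\leq k\leq d$ there is a smooth projective rational
$d$-fold diffeomorphic to a smooth projective variety of Kodaira dimension
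$k$.
\end{cor}

{\bf Outline of the proof:} The Craighero--Gattazzo surface [4], [5], [12] is
simply connected and of general type, has $p_g=0$, and carries an involution
fixing a rational curve and five points. A computation in the root system
$E_8$ shows that its equivariant line bundles match those of a blown-up plane
with a linear involution. After further blow-ups we obtain surfaces $S$ and
$R$ for which the bordism method of Hambleton--Kreck [8], [10] yields an
equivariant $h$-cobordism, trivial near the fixed locus.

Choose a double cover $V\to X$ of general type. Then $S\times V$ and
$R\times V$ are equivariantly diffeomorphic, by a map which is holomorphic
near the fixed locus. The resolved quotients are therefore diffeomorphic.
The first is of general type, and the second is birational to $X\times\PP^2$.

We do not obtain the value $k=0$ in the Corollary. Since uniruledness is a
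symplectic invariant (Koll\'ar and Ruan, see [9]), the two varieties in
Theorem \ref{main} are not symplectically deformation equivalent. Whether the
Kodaira dimension is a symplectic invariant in all dimensions (see [18]) is
not decided here.

\noindent\hbox to 5cm{\hrulefill}

\medskip
Put $G=\Z/2$. Throughout, $S$ is a simply connected projective surface with
$p_g=0$, equipped with a holomorphic involution $\sigma$ whose fixed locus
consists of one smooth rational curve $\Gamma$ and a finite set $I$. We write
$K$ for the canonical class, and identify ${\rm Pic}(S)$ with $H^2(S,\Z)$.

For an invariant class $x$ let $L_x$ be the corresponding line bundle, with
the unique lift of $\sigma$ which is the identity over $\Gamma$. This lift is
an involution, and $L_{x+y}\simeq L_x\otimes L_y$ equivariantly. Let
$s(x)\in\F_2^I$ mark the points over which it acts by $-1$, and let $|s(x)|$
be their number.

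In the holomorphic Lefschetz formula [1] for $L_x$, a point of $I$
contributes $\pm\frac14$ and the curve contributes
$\frac12(1+x\cdot\Gamma)+\frac14\Gamma^2$. For $x=0$ the total is $1$, so in
general it is $1+\frac12(x\cdot\Gamma-|s(x)|)$. This integer has the parity
of $\chi(L_x)=1+\frac12(x^2-x\cdot K)$. Therefore
\begin{equation}\label{sign}
|s(x)|\equiv x^2-x\cdot K+x\cdot\Gamma\pmod 4 .
\end{equation}
For any line bundle $F$, the exchange of the factors of $F\otimes\sigma^*F$
is the identity over the whole fixed locus. Thus $s(x+\sigma x)=0$ for every
class $x$, and (\ref{sign}) gives
\begin{equation}\label{wu}
x\cdot\sigma x\equiv x\cdot\Gamma\pmod 2\qquad\hbox{for all }x\in H^2(S,\Z).
\end{equation}

The rational models are as follows. The involution
$[z_0:z_1:z_2]\mapsto[-z_0:z_1:z_2]$ of $\PP^2$ fixes a line and a point. Let
$R_{a,b}$ be the blow-up of $a$ points of the line and of $b$ free orbits.
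Its cohomology has the usual basis, formed by the invariant classes
$h,e_1,\dots,e_a$ and the pairs $f_j$, $f'_j=\sigma f_j$. We have
\begin{equation}\label{model}
\Gamma=h-\sum e_i,\qquad K+3\Gamma=-2\sum e_i+\sum(f_j+f_j').
\end{equation}
There are $a+1$ isolated fixed points, namely $[1:0:0]$ and one on each
$e_i$, and $s(h),s(e_1),\dots,s(e_a)$ is the standard basis of $\F_2^{a+1}$.

By a {\sl marking of type} $(a,b)$ of $(S,\sigma)$ we mean an equivariant
isometry $\varphi:H^2(R,\Z)\to H^2(S,\Z)$, where $R=R_{a,b}$, together with a
bijection between the sets of isolated fixed points, such that
\begin{itemize}
\item[(M1)] $\varphi(\Gamma_R)=\Gamma_S$, and $K_S-\varphi(K_R)=4y$ for an
integral class $y$ with $y\cdot\Gamma_S=0$;
\item[(M2)] $s\circ\varphi=s$ on invariant classes.
\end{itemize}

\begin{lem}\label{mark}
1. Suppose that $S$ has $a+1\leq5$ isolated fixed points. Then an equivariant
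isometry satisfying {\rm(M1)} satisfies {\rm(M2)} for a suitable
bijection.\hfill\break
2. A marking of type $(a,b)$ induces one of type $(a+1,b)$ on the blow-up of
a point of $\Gamma$, and one of type $(a,b+1)$ on the blow-up of a free
orbit.
\end{lem}

{\bf Proof:} 1. By (\ref{sign}), $|s(\varphi x)|\equiv|s(x)|$ mod 4. Since
$|u+v|\equiv|u|+|v|+2\,u\cdot v$ mod 4, the $a+1$ vectors
$s(\varphi h),s(\varphi e_i)$ are pairwise orthogonal, and each has weight 1
or 5. Weight 5 would mean the vector $(1,1,1,1,1)$, which is orthogonal to no
vector of odd weight. So these vectors are the standard basis in some order.
Both maps vanish on the remaining generators $f_j+f_j'$.

2. Send the new exceptional classes to each other. When a point of $\Gamma$
is blown up, with exceptional class $e$, one isolated fixed point appears. On
both surfaces the pulled-back bundles have sign $+1$ there, and $L_e$ has
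sign $-1$ there and nowhere else. The other verifications are immediate.
\hfill$\Box$

\begin{thm}\label{equiv}
Suppose that $(S,\sigma)$ has a marking of type $(5,4)$, and that
$S\setminus\Gamma$ is simply connected. Put $R=R_{5,4}$.\hfill\break
1. There is an equivariant biholomorphism $\psi$ between neighbourhoods of
the fixed loci of $S$ and $R$, inducing the given bijection of isolated fixed
points.\hfill\break
2. For every closed connected smooth $G$-manifold $V$ of real dimension at
least 2 there is a diffeomorphism $S\times V\to R\times V$, equivariant for
the diagonal actions, which equals $\psi\times{\rm id}$ near $S^G\times V$.
\end{thm}

{\bf Proof:} Near an isolated fixed point the involution is $-{\rm id}$ in
suitable coordinates. The rational curve $\Gamma$ has square $-4$, so a
neighbourhood of it is the minimal resolution of the germ $\C^2/\mu_4$. The
lifts of $G$ to $(\C^2,0)$ form a group of order 8, which can be linearized
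by averaging. It fixes every tangent direction, so it is the scalar group
$\mu_8$. This proves the first assertion.

Use $\psi$ to identify closed invariant tubular neighbourhoods $N$ of the two
fixed loci. Let $S^\circ$, $R^\circ$ be the closures of their complements,
and put
$$Q=S^\circ/G,\qquad Q'=R^\circ/G,\qquad D=Q\cup_\partial(-Q').$$
The common boundary of $Q$ and $Q'$ is a union of lens spaces, so
$H^1(\partial Q,\Z)=0$. The manifold $S^\circ$ is simply connected by
hypothesis. So is $R^\circ$, because the sphere $e_1$ meets $\Gamma$
transversally in one point and thus kills its meridian. Hence
$\pi_1(Q)=\pi_1(Q')=G$. Moreover $H_2(R^\circ,\Z)=\Gamma^\perp$ is free, and
its dual $H^2(R^\circ,\Z)=H^2(R,\Z)/\Z\Gamma$ has the basis $e_i,f_j,f_j'$.
The same holds for $S^\circ$, via $\varphi$.

Let $G$ act on
$T=(\C\PP^\infty)^5\times(\C\PP^\infty\times\C\PP^\infty)^4$ by exchanging
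the factors in each of the four pairs, and put $P=EG\times_GT$. A map to $P$
is given by a double cover together with five equivariant line bundles $E_i$
and four arbitrary line bundles $F_j$ on that cover. On $R$ take
$E_i=L_{e_i}$ and $c_1(F_j)=f_j$, and on $S$ take the corresponding bundles
under $\varphi$. By (M1) and (M2) they have the same degrees on $\Gamma$, and
the $E_i$ have the same signs at all fixed points. So they are isomorphic
over $N$, equivariantly in the case of the $E_i$. Gluing them gives a map
$$g:D\longrightarrow P$$
whose restrictions to $Q$ and $Q'$ induce isomorphisms on $\pi_1$ and
$\pi_2$. As $\pi_3(P)=0$, both restrictions are 3-connected.

The universal equivariant bundle
$\bigotimes E_i^{-2}\otimes\bigotimes(F_j\otimes\sigma^*F_j)$ descends to a
line bundle $\mathcal L$ on $P$. Let $w\in H^2(P,\F_2)$ be the reduction of
$c_1(\mathcal L)$. We check that
\begin{equation}\label{w2}
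w_2(D)=g^*w .
\end{equation}
The natural lifts of $\sigma$ to the canonical bundle and to
$\mathcal O(\Gamma)$ both act by $-1$ over $\Gamma$, and $\mathcal O(\Gamma)$
is equivariantly trivial off $\Gamma$. So off $\Gamma$ the canonical bundle
is equivariantly isomorphic to $L_{K+3\Gamma}$. The complex tangent bundles
of $Q$ and $Q'$ glue, by $d\psi$, to a stable complex structure on $D$. By
(\ref{model}) and (M1), the class $-c_1(D)-g^*c_1(\mathcal L)$ vanishes on
$Q'$, and on $Q$ it is twice the class of the bundle descended from $L_y^2$.
The bundle $L_y^2$ is equivariantly trivial on $N$, so the latter class
extends by zero to $D$. Since $H^2(D,\Z)$ injects into
$H^2(Q,\Z)\oplus H^2(Q',\Z)$, the class $c_1(D)+g^*c_1(\mathcal L)$ is even.
This proves (\ref{w2}).

Let $\Omega$ be the bordism group of closed oriented 4-manifolds $M$ with a
map $u:M\to P$ and a spin structure on $TM\oplus u^*\mathcal L$. By
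(\ref{w2}) we can choose such a structure on $(D,g)$.

\medskip
\noindent{\bf Claim:} The class of $(D,g)$ in $\Omega$ is zero.

\medskip
The space $T$ has a cell structure with cells of even dimension only, which
$G$ permutes preserving orientations. Hence the homology of $P$ is the direct
sum of the groups $H_i(G,H_j(T))$, where $H_j(T)$ is a permutation module,
and likewise for cohomology. In particular $H_4(P,\Z)=H_4(T,\Z)_G$ is free,
and so $H_5(P,\Z)\to H_5(P,\F_2)$ is onto. Let $t$ generate $H^1(BG,\F_2)$,
and put $P_0=BG\times(\C\PP^\infty)^5\subset P$. Note that $w|_{P_0}=0$.

In the Atiyah--Hirzebruch spectral sequence
$E^2_{p,q}=H_p(P,\Omega_q^{\rm Spin})$ for $\Omega$, the differential $d_2$
leaving the row $q=1$ is dual to $\theta(x)=Sq^2x+wx$. The one leaving the
row $q=0$ is reduction mod 2 followed by the dual of $\theta$ (see [15]).

The group $H^3(P,\F_2)$ injects into $H^3(P_0,\F_2)$. An element of the
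latter has the form $tx$, with $x$ the reduction of an integral class of
degree 2, and $\theta(tx)=tx^2$. So $\theta$ is injective on $H^3(P,\F_2)$,
which gives $E^3_{3,1}=0$.

Next let $x\in H^2(P,\F_2)$ satisfy $\theta(x)=x(x+w)=0$. The ring
$H^*(T,\F_2)$ is a domain. Replacing $x$ by $x+w$ if necessary, we have
$x|_T=0$, so that $x\in\{0,t^2\}$. But $\theta(t^2)$ restricts to $t^4\neq0$
on $P_0$. The kernel of $\theta$ in degree 2 is therefore $\{0,w\}$, and
$E^\infty_{2,2}$ has order at most 2.

It follows that the kernel $\Omega_0$ of $\Omega\to H_4(P,\Z)$ contains, with
index at most 2, the cyclic group generated by a K3 surface, which has
signature $-16$. It also contains an element of signature $-8$. Indeed, map a
rational elliptic surface, by its fibration, to a line in the factor of $T$
corresponding to $F_1$. Then $\mathcal L$ pulls back to the fibre class,
which is characteristic. Hence the signature is injective on $\Omega_0$.

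For $x,x'\in H^2(T,\Z)$, the value of $x\cup x'$ on the double cover of $D$
is the difference of the corresponding intersection numbers on $S$ and on
$R$. It is zero because $\varphi$ is an isometry. As $H_4(P,\Z)$ is free,
$g_*[D]=0$. Finally, $Q$ and $Q'$ both have the signature of the invariant
part of $\Gamma^\perp$, so $D$ has signature zero. The claim follows.

\medskip
We thus have a 5-dimensional cobordism $W$ from $Q$ to $Q'$, which is a
product along the side $\partial Q\times[0,1]$, and an extension $g:W\to P$
with $w_2(W)=g^*w$. After surgeries in the interior we may assume that $W$ is
connected and that $g$ is an isomorphism on $\pi_1$. Both ends then carry the
fundamental group of $W$ isomorphically. By handle trading, $W$ is obtained
from $Q\times[0,1]$ by attaching handles of index 2 and 3.

Since $g|_Q$ is 3-connected, there is a retraction $r:W\to Q$, equal to the
projection on the side, with $g|_Q\circ r\simeq g$. The stable bundle
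$TW-r^*TQ$ is trivial on $Q$, and its class $w_2$ vanishes. Now
$H^2(W,Q;\F_2)$ injects into $H^2(W,\F_2)$ because $Q$ is a retract, and
$\pi_3(BSO)=0$. So this stable bundle is trivial.

The map $r|_{Q'}:Q'\to Q$ is the identity on the boundary, and induces
isomorphisms on $\pi_1$ and $\pi_2$. In both universal covers $H_4$ vanishes,
and $H_3$ is the free group on the boundary components modulo their sum.
Hence $r|_{Q'}$ is a homotopy equivalence.

Consequently $r$ and a height function define a normal map
$W\to Q\times[0,1]$ of degree one, which is a homotopy equivalence on the
boundary. The Whitehead group of $G$ is zero, and so is the oriented surgery
group $L_5(\Z[G])$ ([17], Theorem 13A.1). Surgery relative to the boundary
therefore turns $W$ into a smooth $s$-cobordism $U$ from $Q$ to $Q'$. Its
universal cover $\tilde U$ is a free $G$-cobordism from $S^\circ$ to
$R^\circ$, with side $\partial N\times[0,1]$.

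Consider the flat bundle $(\tilde U\times V)/G\to U$. The inclusion
$Q\subset U$ is a composition of elementary expansions and collapses. With
respect to an equivariant triangulation of $V$, each of these lifts to
finitely many such moves in the total space. So $(\tilde U\times V)/G$ is an
$s$-cobordism, trivial along its side, of dimension at least 7. By the
$s$-cobordism theorem it is a product. Passing to the double cover, we get an
equivariant diffeomorphism $S^\circ\times V\to R^\circ\times V$ which is the
identity on $\partial N\times V$. We adjust it on a collar and extend it by
the identity of $N\times V$. \hfill$\Box$

\medskip
We can now prove Theorem \ref{main} in a more precise form. The varieties
appearing in the statement are all smooth, connected and projective.

\begin{thm}\label{precise}
Let $V\to X$ be a branched double cover with $\dim X\geq1$ and
$\kod V\geq0$. There is a single closed smooth manifold which
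underlies\hfill\break
1. a variety birational to $X\times\PP^2$;\hfill\break
2. a variety of Kodaira dimension $\kod V+2$;\hfill\break
3. infinitely many pairwise non-birational varieties of Kodaira dimension
$\kod V+1$.
\end{thm}

To deduce Theorem \ref{main}, take a very ample divisor $A$ with $K_X+A$
ample, and let $V$ be branched along a smooth member of $|2A|$. Then $K_V$ is
ample.

The proof has three parts. We use standard facts on the root system $E_8$
(see [2]), with the convention that roots have square $-2$.

\medskip
\noindent i) {\sl A marked surface of general type.} The Craighero--Gattazzo
surface $S$ is the minimal resolution of a certain quintic in $\PP^3$. This
quintic is invariant under cyclic permutation of the coordinates and is
singular exactly at the four coordinate points. The surface $S$ is minimal of
general type with $p_g=0$ and $K^2=1$ ([4], [5]), and it is simply connected
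by [12].

Let $\sigma$ be induced by the square of the cyclic permutation. Its fixed
locus in $\PP^3$ consists of two skew lines, which avoid the singular points.
Since the degree is odd, at least one of them lies on the quintic. Such a
line has canonical degree 1 and square $-3$, so it contributes $-\frac14$ to
the Lefschetz formula for $\mathcal O_S$. The total being 1, exactly one line
$\Gamma$ lies on the quintic, and there are five isolated fixed points.

The surfaces $S$ and $R_{4,2}$ now have the same numerical data:
$$b_2=9,\qquad K^2=K\cdot\Gamma=1,\qquad\Gamma^2=-3,\qquad|I|=5 .$$
We show that these determine $(H^2,\sigma,K,\Gamma)$ up to isometry. As $K$
is characteristic, $H^2=\Z K\oplus E_8$. By the topological Lefschetz formula
$\sigma$ has trace 5, so its $(-1)$-eigenspace has rank 2. Hence $\sigma$ is
the product of the reflections in two orthogonal roots $\alpha,\beta\in E_8$,
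and
$$x\cdot\sigma x=x^2+(x\cdot\alpha)^2+(x\cdot\beta)^2
\equiv x\cdot(K+\alpha+\beta)\pmod2 .$$
The class $v=\Gamma-K$ lies in $E_8$, has square $-4$, and is orthogonal to
$\alpha$ and $\beta$. By (\ref{wu}) the class
$\gamma=-\frac12(v+\alpha+\beta)$ is integral. It satisfies $\gamma^2=-2$ and
$\gamma\cdot\alpha=\gamma\cdot\beta=1$. Thus $(\alpha,\gamma,\beta)$ is a
chain of roots of type $A_3$, and it determines $\sigma$ and $\Gamma$.

The Weyl group is transitive on such chains. Indeed $W(E_8)$ is transitive on
the 240 choices of $\alpha$, the stabilizer $W(E_7)$ on the 56 choices of
$\gamma$, and the next stabilizer $W(E_6)$ on the 27 choices of $\beta$. So
there is an equivariant isometry satisfying (M1) with $y=0$. By Lemma
\ref{mark}, $S$ has a marking of type $(4,2)$.

\medskip
\noindent ii) {\sl Marked elliptic surfaces.} Take the rational elliptic
surface $\eta^2=\xi(\xi^2+a_2\xi+a_4)$, with general binary forms $a_2,a_4$
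of degrees 2 and 4. It has four fibres of type $I_2$ and four of type $I_1$.
Translation by the 2-torsion section $\xi=\eta=0$ fixes exactly the nodes of
the four fibres of type $I_1$.

Perform logarithmic transformations of odd coprime multiplicities $p,q\geq3$
along two smooth fibres. The result is a Dolgachev surface. It is projective
and simply connected, with $p_g=0$ and Kodaira dimension 1. Its fibre class
is $pq\,\delta$ with $\delta$ primitive, and its canonical class is
$(pq-p-q)\delta$ (see [6]). The translation commutes with the gluing maps,
and acts freely on the multiple fibres because $p$ and $q$ are odd. Blow up
one of the four fixed points. We get a surface $S_{p,q}$ whose fixed locus is
the exceptional curve $\Gamma$ and three points.

We compare it with $R_{2,4}$, on which we put
$$\delta=\Gamma-K=4h-2e_1-2e_2-\sum(f_j+f_j').$$
On both surfaces $\Gamma^2=-1$, the lattice $\Lambda=\Gamma^\perp$ is
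unimodular of signature $(1,9)$, and $\delta\in\Lambda$ is primitive,
characteristic, isotropic and invariant. Moreover $\sigma$ has trace 2 on
$\Lambda$, and $x\cdot\sigma x$ is even for $x\in\Lambda$ by (\ref{wu}). We
show that these properties determine $(\Lambda,\delta,\sigma)$.

The involution $\bar\sigma$ induced on $\delta^\perp/\Z\delta\simeq E_8$ has
trace 0. It is therefore the product of the reflections in four orthogonal
roots, and the parity condition says that their sum is divisible by 2. So its
$(-1)$-eigenlattice is a sublattice $D_4$, and this determines $\bar\sigma$
up to conjugacy.

The vectors $x\in\Lambda$ with $x\cdot\delta=1$ and $x^2=-1$ form a torsor
under $\delta^\perp/\Z\delta$. Each of them gives an orthogonal splitting
$\Lambda=\langle x,\delta\rangle\oplus E_8$, in which $\sigma$ is determined
by $\bar\sigma$ and by the class $v\in D_4$ of $\sigma x-x$. Changing $x$
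changes $v$ by an arbitrary element of $(1-\bar\sigma)E_8=2D_4^*$. We cannot
reach $v=0$, since then $x\cdot\sigma x=-1$. The three nonzero classes of
$D_4/2D_4^*$ are represented by roots, and the roots are permuted
transitively by $W(D_4)$, which commutes with $\bar\sigma$. This proves the
uniqueness.

We obtain an equivariant isometry $\varphi$ preserving $\Gamma$ and $\delta$.
It satisfies (M1), because
$$K_{S_{p,q}}-\varphi(K_R)=(p-1)(q-1)\,\delta\in4\Z\,\delta .$$
By Lemma \ref{mark}, $S_{p,q}$ has a marking of type $(2,4)$.

\medskip
\noindent iii) {\sl The twist.} On the surface of part i), blow up one point
of $\Gamma$ and two free orbits. On each $S_{p,q}$, blow up three points of
$\Gamma$. All the resulting surfaces have markings of type $(5,4)$. On each
of them an exceptional sphere meets $\Gamma$ transversally in one point, so
the complement of $\Gamma$ is simply connected and Theorem \ref{equiv}
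applies.

Let $S$ now be any one of these surfaces, or $R=R_{5,4}$ itself. Let $G$ act
on $V$ by the covering involution, with smooth fixed divisor $B$, and
diagonally on $Z=S\times V$. The fixed locus of $Z$ consists of
$\Gamma\times B$, of codimension 2, and $I\times B$, of codimension 3. Let
$\pi:\hat Z\to Z$ be its blow-up, with corresponding exceptional divisors
$\Delta_1$ and $\Delta_2$. The fixed locus of $\hat Z$ is the divisor
$\Delta_1\cup\Delta_2$, so
$$Y(S):=\hat Z/G$$
is smooth and projective.

The diffeomorphism $S\times V\to R\times V$ of Theorem \ref{equiv} is
equivariant, and is biholomorphic near the fixed locus. It lifts to the
blow-ups and descends to the quotients. Thus all the varieties $Y(S)$ are
diffeomorphic to $Y(R)$.

The surface $R$ is equivariantly birational to $\C^2$ with the involution
$(u_1,u_2)\mapsto(-u_1,u_2)$. Write $\C(V)=\C(X)(\zeta)$ with
$\zeta^2\in\C(X)$. The function field of $Y(R)$ is
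$$\C(V)(u_1,u_2)^G=\C(X)(\zeta u_1,u_2),$$
so $Y(R)$ is birational to $X\times\PP^2$.

Let $\rho:\hat Z\to Y(S)$ be the quotient map. Comparing
$K_{\hat Z}=\rho^*K_{Y(S)}+\Delta_1+\Delta_2$ with
$K_{\hat Z}=\pi^*K_Z+\Delta_1+2\Delta_2$, we find
\begin{equation}\label{can}
\rho^*K_{Y(S)}=\pi^*K_Z+\Delta_2 .
\end{equation}
Since $\rho$ is finite and $\Delta_2$ is effective and $\pi$-exceptional,
$$\kod Y(S)=\kod Z=\kod S+\kod V .$$
This is $\kod V+2$ for the surface of part i), and $\kod V+1$ for those of
part ii).

It remains to tell the latter apart. By (\ref{can}),
$H^0(mK_{Y(S)})=H^0(mK_Z)^G$. On an elliptic $S$ the quotient of two
$m$-canonical forms is a function on the base, so $\sigma$ acts on
$H^0(mK_S)$ by a scalar, which is 1 for sufficiently divisible $m$. For such
$m$,
$$P_m(Y(S))=P_m(S)\cdot\dim H^0(mK_V)^G,\qquad
P_m(S)=m\Bigl(1-\frac1p-\frac1q\Bigr)+1 .$$
The factor $\dim H^0(mK_V)^G$ does not depend on $(p,q)$, and is nonzero for
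sufficiently divisible $m$. Different values of $\frac1p+\frac1q$ therefore
give non-birational varieties. The theorem is proved. \hfill$\Box$

\medskip
\noindent{\bf Remark:} These diffeomorphisms preserve the Hodge
decompositions. Indeed the bundles $E_i,F_j$ and the class of $\Gamma$ extend
over the cobordism $\tilde U\cup(N\times[0,1])$ between $S$ and $R$. So the
map of Theorem \ref{equiv} induces $\varphi\otimes{\rm id}$ in cohomology,
and this preserves Hodge types because $p_g=0$. The assertion follows, since
the map is holomorphic near the centre of the blow-up and
$H^*(Y(S),\Q)=H^*(\hat Z,\Q)^G$. For the surface of part i) we have $y=0$, so
by (\ref{can}) the rational canonical class is preserved as well.

\medskip
Finally we prove Corollary \ref{rat}. Let $X=(\PP^1)^{d-2}$ and
$0\leq j\leq d-2$. Let $V$ be branched along a smooth divisor of degree 6 in
$j$ of the factors and of degree 4 in the others. Then $\kod V=j$, and
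Theorem \ref{precise} gives a rational $d$-fold diffeomorphic to varieties of
Kodaira dimensions $j+1$ and $j+2$. \hfill$\Box$

\bigskip
\parindent0cm
{\bf References}
\medskip\small

[1] Atiyah, M. F., Singer, I. M.: {\it The index of elliptic operators III},
Ann.\ of Math.\ 87, 1968, p.\ 546-604.

[2] Carter, R. W.: {\it Conjugacy classes in the Weyl group}, Compositio
Math.\ 25, 1972, p.\ 1-59.

[3] Catanese, F., LeBrun, C.: {\it On the scalar curvature of Einstein
manifolds}, Math.\ Res.\ Lett.\ 4, 1997, p.\ 843-854.

[4] Craighero, P. C., Gattazzo, R.: {\it Quintic surfaces of $\PP^3$ having a
nonsingular model with $q=p_g=0$, $P_2\neq0$}, Rend.\ Sem.\ Mat.\ Univ.\
Padova 91, 1994, p.\ 187-198.

[5] Dolgachev, I., Werner, C.: {\it A simply connected numerical Godeaux
surface with ample canonical class}, J.\ Algebraic Geom.\ 8, 1999, p.\
737-764; erratum, 10, 2001, p.\ 397.

[6] Friedman, R., Morgan, J. W.: {\it Smooth four-manifolds and complex
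surfaces}, Springer, 1994.

[7] Friedman, R., Qin, Z.: {\it On complex surfaces diffeomorphic to rational
surfaces}, Invent.\ Math.\ 120, 1995, p.\ 81-117.

[8] Hambleton, I., Kreck, M.: {\it On the classification of topological
4-manifolds with finite fundamental group}, Math.\ Ann.\ 280, 1988, p.\
85-104.

[9] Koll\'ar, J.: {\it Low degree polynomial equations: arithmetic, geometry
and topology}, European Congress of Mathematics (Budapest, 1996), Vol.\ I,
Birkh\"auser, 1998, p.\ 255-288.

[10] Kreck, M.: {\it Surgery and duality}, Ann.\ of Math.\ 149, 1999, p.\
707-754.

[11] Okonek, Ch., Teleman, A.: {\it Les invariants de Seiberg-Witten et la
conjecture de Van de Ven}, C.\ R.\ Acad.\ Sci.\ Paris 321, 1995, p.\ 457-461.

[12] Rana, J., Tevelev, J., Urz\'ua, G.: {\it The Craighero--Gattazzo surface
is simply connected}, Compositio Math.\ 153, 2017, p.\ 557-585.

[13] R\u asdeaconu, R.: {\it The Kodaira dimension of diffeomorphic K\"ahler
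3-folds}, Proc.\ Amer.\ Math.\ Soc.\ 134, 2006, p.\ 3543-3553.

[14] Ruan, Y.: {\it Symplectic topology on algebraic 3-folds}, J.\
Differential Geom.\ 39, 1994, p.\ 215-227.

[15] Teichner, P.: {\it On the signature of four-manifolds with universal
covering spin}, Math.\ Ann.\ 295, 1993, p.\ 745-759.

[16] Wall, C. T. C.: {\it On simply-connected 4-manifolds}, J.\ London Math.\
Soc.\ 39, 1964, p.\ 141-149.

[17] Wall, C. T. C.: {\it Surgery on compact manifolds}, 2nd ed., Amer.\
Math.\ Soc., 1999.

[18] Wu, J.: {\it On the symplectic deformation invariance of Kodaira
dimension for threefolds}, arXiv:2611.37066, 2026.

\end{document}
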